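\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}}
\def\ida{{\mathfrak{a}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\initial}{in}

\begin{document}
\title{Hilbert-Kunz functions of non-normal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hilbert-Kunz function of a finitely generated module over any Noetherian local ring of prime characteristic has a second coefficient, which is a periodic function of the Frobenius exponent. We obtain the same error term as in the normal case for two-dimensional rings, for seminormal rings, and for rings with at most three branches in codimension one. Examples show that every period occurs.
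\end{abstract}
\maketitle

\section{Introduction}
The Hilbert-Kunz function goes back to Kunz \cite{K}, who used it to characterize regular rings of characteristic $p$. Let $(R,\m)$ be a Noetherian local ring of characteristic $p$ and dimension $d\ge1$, let $I$ be an $\m$-primary ideal and $M$ a finitely generated module, and write $q=p^e$. Monsky \cite{M} proved that $\ell(M/I^{[q]}M)=\alpha q^d+O(q^{d-1})$ for a real number $\alpha$, and that for $d=1$ the difference $\ell(M/I^{[q]}M)-\alpha q$ is eventually periodic in $e$. For excellent normal rings with perfect residue field, Huneke--McDermott--Monsky \cite{HMM} found a real number $\beta$ with
\begin{equation}\label{hmm}
\ell(M/I^{[q]}M)=\alpha q^d+\beta q^{d-1}+O(q^{d-2}).
\end{equation}
Kurano \cite{Ku} related $\beta$ to the canonical class, and Hochster--Yao \cite{HY} and Chan--Kurano \cite{CK} extended \eqref{hmm} to rings which are regular in codimension one. These results rest on comparing modules by their divisor classes. This does not work at a singular point of codimension one, and \eqref{hmm} already fails for $d=1$. One is led to the following question, which to our knowledge has been open for every $d\ge2$.

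\begin{Question}\upshape\label{question}
Without any assumption on the singularities of $R$, is there a periodic function $\beta(e)$ such that
\[
\ell(M/I^{[q]}M)=\alpha q^d+\beta(e)q^{d-1}+o(q^{d-1})\,?
\]
\end{Question}

Our results are as follows.
\begin{enumerate}
\item The answer is affirmative for all $R$, $I$ and $M$, and $\beta$ has a period independent of $I$ (Theorem \ref{main}).
\item If $d=2$, then the error term is $O(1)$ (Theorem \ref{two}).
\item Let $R$ be complete with algebraically closed residue field. Then \eqref{hmm} holds, with $\beta$ constant, if $R$ has at most three branches at each prime of dimension $d-1$, or if $M=R$ is seminormal, for instance F-pure (Theorem \ref{constant}).
\item Four branches suffice to produce any period in any dimension (Example \ref{lines}).
\end{enumerate}
For $d\ge3$ we do not know whether the error term in (1) is always $O(q^{d-2})$.

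The method comes from the work of Shibuta \cite[Section 3]{Sh} on one-dimensional rings of finite F-representation type. He describes high Frobenius pushforwards by means of free modules over the normalization and a bounded amount of linear algebra, which is twisted by Frobenius as $e$ grows. Over a finite field the twists repeat, and he gives examples over larger fields in which they never do. In Section \ref{sec:codim} we apply this description at the primes of codimension one, and show that the resulting linear algebra controls the second coefficient. In Section \ref{sec:finite} we treat the case in which the twists repeat. When $d\ge2$ the residue fields involved are transcendental, so in general they do not repeat. In Section \ref{sec:general} we show that they can still be approximated, up to a perturbation of small rank, by matrices with constant entries. The idea of such an approximation is borrowed from the tiling arguments for amenable groups of Ornstein--Weiss \cite{OW} and Elek \cite{E}, although we use none of their results. The last section deals with dimension two.

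\section{Hilbert-Kunz functions}
Rings are commutative and Noetherian of prime characteristic $p$ unless otherwise indicated, modules are finitely generated, and $q$ always means $p^e$. We write ${}^eN$ for the restriction of scalars of a module $N$ along $r\mapsto r^q$. This functor is exact and commutes with localization. For a matrix $\phi$, we write $\phi^{[q]}$ and $\phi^{[1/q]}$ for the matrices of $q$-th powers and $q$-th roots of its entries. The dimension of a prime $\p$ of $R$ is $\dim R/\p$.

Every local ring $(R,\m)$ has a flat local extension which is complete, has maximal ideal generated by $\m$, and has algebraically closed residue field. Such an extension changes neither the dimension nor the Hilbert-Kunz functions. Hence, except in the statements of Theorems \ref{main} and \ref{two}, we assume that $(R,\m,k)$ is complete of dimension $d\ge1$ and that $k\subset R$ is algebraically closed. Recall that if $K$ is the fraction field of an $s$-dimensional complete local domain with residue field $k$, then $[K:K^p]=p^s$. The integral closure of the domain in a finite extension of $K$ is module-finite, and is again a complete local domain with residue field $k$.

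For real sequences, we write $x_e\lesssim y_e$ if $x_e\le y_e+O(q^{d-2})$, and $x_e\equiv y_e$ if $x_e-y_e=O(q^{d-2})$.

\begin{Definition}\upshape
A real sequence $x_e$ is {\it $n$-stable} if
\[
x_e=\gamma(e)q^{d-1}+o(q^{d-1})
\]
for a function $\gamma$ with $\gamma(e+n)=\gamma(e)$. It is {\it strongly $n$-stable} if moreover $x_e\equiv\gamma(e)q^{d-1}$.
\end{Definition}
Both properties are preserved by linear combinations, by shifting $e$, and by $\equiv$. Summing a geometric series shows that $x_e$ is strongly $n$-stable if $x_{e+n}\equiv p^{n(d-1)}x_e$.

\begin{Definition}\upshape
Fix a complex $P=(\cdots\to P_1\to P_0\to0)$ of finite free $R$-modules whose homology modules have finite length. For an $R$-module $N$ and a homomorphism $\theta$, we set
\begin{gather*}
H_{i,e}(N)=H_i({}^eN\otimes_RP),\qquad h_{i,e}(N)=\ell(H_{i,e}(N)),\\
\rho_{i,e}(\theta)=\ell(\operatorname{Im}H_{i,e}(\theta)).
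\end{gather*}
We omit $i$ when it is fixed.
\end{Definition}
These lengths are finite because $P$ is split exact at every non-maximal prime. If $P$ is a free resolution of $R/I$, then $h_{0,e}(M)=\ell(M/I^{[q]}M)$. We have $H_{i,e}({}^aN)=H_{i,e+a}(N)$. An exact sequence $0\to N\to X\xrightarrow{\theta}Q\to0$ gives a long exact sequence, and therefore
\begin{equation}\label{les}
h_{i,e}(N)=h_{i,e}(X)+h_{i+1,e}(Q)-\rho_{i,e}(\theta)-\rho_{i+1,e}(\theta).
\end{equ}
The following estimate is well known; see Seibert \cite{Se}.

\begin{Lemma}\label{growth}
\mbox{}
\begin{enumerate}
\item If $\dim N\le s$, then $h_{i,e}(N)=O(q^s)$.
\item If the kernel and cokernel of $\xi:N\to N'$ have dimension at most $d-2$, then the kernel and cokernel of $H_{i,e}(\xi)$ have length $O(q^{d-2})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1) we use induction on $s$. By taking a prime filtration, we may assume that $N$ is an $s$-dimensional quotient domain of $R$. If $s=0$, then ${}^eN\cong k$ for all $e$. Otherwise there is an injection $N^{\oplus p^s}\to{}^1N$ whose cokernel has dimension less than $s$. Thus $h_{i,e+1}(N)\le p^sh_{i,e}(N)+O(q^{s-1})$, and $h_{i,e}(N)/q^s$ is bounded. Part (2) follows from (1) by factoring $\xi$ through its image.
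\end{proof}

The next example is a variant of \cite[Example 3.3]{Sh}. It shows how the position of the branches enters the second coefficient.

\begin{Example}\upshape\label{lines}
Let $A=k[[t_1,\dots,t_{d-1}]]$, take $\mu\in A$ such that $\mu$ and $\mu-1$ are units, and let
\[
R=A[[x,y]]/(f),\qquad f=xy(x-y)(x-\mu y).
\]
The degree $j$ part of $A[x,y]/(f)$ is $A$-free of rank $\min\{j+1,4\}$. For $j\ge3$, evaluation at $(0,1)$, $(1,0)$, $(1,1)$, $(\mu,1)$ identifies it with $A^4$. Let $q\ge3$. In degree $q$, the ideal $(x^q,y^q)$ is a free direct summand of rank two. In degree $q+1$ it is spanned by
\[
(0,1,1,\mu^{q+1}),\quad(0,0,1,\mu^q),\quad(0,0,1,\mu),\quad(1,0,1,1),
\]
so the quotient is $A/(\mu^q-\mu)$. In degree $j\ge q+2$ it is everything, since it contains $l_1l_2l_3^{j-2}$ for any three distinct linear factors of $f$. Therefore
\[
\ell(R/\m^{[q]})=4q^d-4q^{d-1}+\ell\bigl(A/(t_1^q,\dots,t_{d-1}^q,\mu^q-\mu)\bigr).
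\]
If $\mu\in k$ generates $\F_{p^n}$ with $n\ge2$, then $\beta(e)=-3$ when $n$ divides $e$, and $\beta(e)=-4$ otherwise. If instead $\mu=\lambda+t_1$ with $\lambda\in k\setminus\{0,1\}$, then the last term is $q^{d-2}$ or $0$, and $\beta(e)=-4$ for all $e$.
\end{Example}

\section{Reduction to codimension one}\label{sec:codim}
By \eqref{les}, we need to understand $\rho_e(\theta)$ when the target of $\theta$ has dimension at most $d-1$. We first show that this is a local problem. We say that a homomorphism $\theta'$ {\it factors through} $\theta$ if $\theta'=\eta\theta\xi$ for some homomorphisms $\xi$ and $\eta$.

\begin{Lemma}\label{local}
Let $\p_1,\dots,\p_m$ be primes of dimension $d-1$, and let $W=R\setminus\bigcup\p_j$. Let $\theta:X\to Y$ and $\theta':X'\to Y'$ be homomorphisms of $R$-modules. Assume that every prime of dimension at least $d-1$ in $\Supp Y'$ is one of the $\p_j$. If $W^{-1}\theta'$ factors through $W^{-1}\theta$, then $\rho_e(\theta')\lesssim\rho_e(\theta)$.
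\end{Lemma}
\begin{proof}
Clearing denominators, we find $f\in W$ such that $f\theta'$ factors through $\theta$. Hence $\rho_e(f\theta')\le\rho_e(\theta)$. The kernel and cokernel of multiplication by $f$ on $Y'$ have dimension at most $d-2$, so $\rho_e(f\theta')\equiv\rho_e(\theta')$ by Lemma \ref{growth}.
\end{proof}

Let $\p$ be a prime of dimension $d-1$, and let $\vartheta$ be a homomorphism of $R_\p$-modules whose target has finite length. A {\it model} of $\vartheta$ is a homomorphism $\theta:X\to Y$ of $R$-modules with $\Supp Y\subset V(\p)$ and $\theta_\p\cong\vartheta$. One obtains a model by restricting $\vartheta$ to suitable finitely generated $R$-submodules. We set $\rho_e(\vartheta)=\rho_e(\theta)$. By Lemma \ref{local}, this is well defined up to $\equiv$, and $\rho_e(\vartheta')\lesssim\rho_e(\vartheta)$ if $\vartheta'$ factors through $\vartheta$. It follows from the definition that
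\begin{gather*}
\rho_e(\vartheta\oplus\vartheta')\equiv\rho_e(\vartheta)+\rho_e(\vartheta'),\qquad
\rho_e({}^a\vartheta)\equiv\rho_{e+a}(\vartheta).
\end{gather*}
Since a sum factors through the direct sum, we also have $\rho_e(\vartheta+\vartheta')\lesssim\rho_e(\vartheta)+\rho_e(\vartheta')$ for maps with the same source and target.

\begin{Lemma}\label{sum}
Let $\theta:X\to Y$ be a homomorphism with $\dim Y\le d-1$, and let $\p_1,\dots,\p_m$ be the primes of dimension $d-1$ in $\Supp Y$. Then $\rho_e(\theta)\equiv\sum_j\rho_e(\theta_{\p_j})$.
\end{Lemma}
\begin{proof}
If $m=0$, use Lemma \ref{growth}. Otherwise let $Y_j$ be the image of $Y$ in $Y_{\p_j}$. The induced map $\theta_j:X\to Y_j$ is a model of $\theta_{\p_j}$. With $W$ as above, we have $W^{-1}Y=\bigoplus W^{-1}Y_j$. By the Chinese remainder theorem, each projection is multiplication by an element of $W^{-1}R$. Thus $W^{-1}\theta$ and $W^{-1}(\bigoplus\theta_j)$ factor through each other, and Lemma \ref{local} applies.
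\end{proof}

Let $S$ be the product of the normalizations of the $d$-dimensional quotient domains of $R$. We call an $R$-module {\it admissible} if it has the form $X_1\oplus X_0$, where $X_1$ is a torsion-free $S$-module and $\dim X_0\le d-1$.

Fix a prime $\p$ of dimension $d-1$, with residue field $\kappa$, and set
\[
B=S_\p\times\kappa.
\]
This is a finite $R_\p$-algebra, and $S_\p$ is a (possibly empty) product of semilocal Dedekind domains. In particular, if $E$ is a projective $B$-module, then so is ${}^aE$.

Let $\phi:G\to Y$ be an $R_\p$-linear map, where $G$ is a $B$-module and both modules have finite length. Choose a $B$-linear surjection $\pi:E\to G$ with $E$ projective, and define
\[
r_e(\phi)=\rho_e(\phi\circ\pi).
\]
Any two choices of $\pi$ lift through each other, so $r_e(\phi)$ is well defined up to $\equiv$. It is additive on direct sums. Since ${}^a\pi$ is again a surjection from a projective module, we have
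\begin{equation}\label{shift}
r_e({}^a\phi)\equiv r_{e+a}(\phi).
\end{equation}

Choose a finite normal extension $\Omega$ of $\kappa$ into which all residue fields of $B$ at maximal ideals embed over $\kappa$. Then $[\Omega:\Omega^p]=p^{d-1}$. Let $\Sigma$ be the finite set of $R$-algebra homomorphisms $B\to\Omega$, and let $\sigma_0\in\Sigma$ be the one which factors through the second factor of $B$. The number $b(\p)=\#\Sigma-1$ is the number of $R$-algebra homomorphisms from $S$ to an algebraic closure of $\kappa$. We call it the {\it number of branches} of $R$ at $\p$.

\begin{Definition}\upshape
A {\it configuration} at $\p$ is a family
\[
\phi=(\phi_\sigma:U_\sigma\to V)_{\sigma\in\Sigma}
\]
of linear maps of finite-dimensional $\Omega$-vector spaces. It is {\it defined over} a subring of $\Omega$ if, in suitable bases, the matrices $\phi_\sigma$ have entries in that subring. We write $u_\sigma=\dim U_\sigma$, $u=\sum u_\sigma$ and $v=\dim V$.
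\end{Definition}
We let $B$ act on $U_\sigma$ through $\sigma$ and regard $\phi$ as a map $\bigoplus U_\sigma\to V$, so that $r_e(\phi)$ is defined. Isomorphic configurations have the same $r_e$ up to $\equiv$, and ${}^a\phi$ is again a configuration.

\begin{Proposition}\label{standard}
Let $\theta:X\to Y$ be a homomorphism with $X=X_1\oplus X_0$ admissible and $\dim Y\le d-1$. Then there are an integer $a\ge0$ and a configuration $\phi$ at $\p$, both independent of $P$ and $i$, such that
\[
[\Omega:\kappa]\,\rho_{e+a}(\theta_\p)\equiv r_e(\phi).
\]
If $X_1=0$, then $U_\sigma=0$ for all $\sigma\ne\sigma_0$.
\end{Proposition}
\begin{proof}
Choose $a_1$ such that ${}^{a_1}(X_0)_\p$ and $Y'={}^{a_1}Y_\p$ are killed by $\p$. Then $E={}^{a_1}X_\p$ is a projective $B$-module, where $S_\p$ acts on the first summand and $\kappa$ on the second. The map ${}^{a_1}\theta_\p$ induces a $\kappa$-linear map $\phi':G=E/\p E\to Y'$, and $\rho_{e+a_1}(\theta_\p)\equiv r_e(\phi')$.

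The map $\phi'\otimes_\kappa\Omega$ is a direct sum of $[\Omega:\kappa]$ copies of $\phi'$. Its source is a module over the finite $\Omega$-algebra $C=(B/\p B)\otimes_\kappa\Omega$. By the choice of $\Omega$, we have $C_{\mathrm{red}}=\prod_{\sigma\in\Sigma}\Omega$. For large $a_2$, the nilradical of $C$ kills ${}^{a_2}(G\otimes_\kappa\Omega)$. This module is then a direct sum of $\Omega$-vector spaces $U_\sigma$ on which $B$ acts through $\sigma$. Thus $\phi={}^{a_2}(\phi'\otimes_\kappa\Omega)$ is a configuration. By \eqref{shift}, it has the required properties with $a=a_1+a_2$.
\end{proof}

\section{Finite field case}\label{sec:finite}
We begin with the configurations whose Frobenius twists repeat. The argument is the one used in \cite[Theorem 3.5]{Sh}.

\begin{Proposition}\label{finite}
If a configuration $\phi$ is defined over $\F_{p^n}$, then $r_e(\phi)$ is strongly $n$-stable.
\end{Proposition}
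\begin{proof}
The $\Omega$-vector space ${}^n\Omega$ has dimension $p^{n(d-1)}$. Multiplication by $c\in\F_{p^n}$ on $\Omega$ induces the scalar $c^{1/p^n}=c$ on ${}^n\Omega$. Hence ${}^n\phi$ is a direct sum of $p^{n(d-1)}$ copies of $\phi$. By \eqref{shift}, $r_{e+n}(\phi)\equiv p^{n(d-1)}r_e(\phi)$.
\end{proof}

\begin{Lemma}\label{three}
If $U_\sigma\ne0$ for at most three $\sigma\ne\sigma_0$, then $r_e(\phi)$ is strongly $1$-stable.
\end{Lemma}
\begin{proof}
By its definition, $r_e(\phi)$ depends only on the subspaces $V_\sigma=\operatorname{Im}\phi_\sigma$ of $V$. Write $V=V_{\sigma_0}\oplus V'$. Since $V_{\sigma_0}$ is projective over $B$, we can compute $r_e(\phi)$ from a map $V_{\sigma_0}\oplus E\to V$, where $E$ is a projective module mapping onto $\bigoplus_{\sigma\ne\sigma_0}V_\sigma$. Composing with an $R_\p$-linear automorphism of the source removes the component $E\to V_{\sigma_0}$. We may therefore replace each $V_\sigma$ with $\sigma\neq\sigma_0$ by its projection to $V'$. A triple of subspaces of a vector space is always defined over the prime field, because this is true of the indecomposable representations of a quiver of type $D_4$ \cite{G}. Now apply Proposition \ref{finite}.
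\end{proof}

Together with Lemma \ref{sum} and Proposition \ref{standard}, this gives the following.

\begin{Corollary}\label{easy}
Let $\theta:X_1\oplus X_0\to Y$ be as in Proposition \ref{standard}. If $X_1=0$, or if $b(\p)\le3$ for all primes $\p$ of dimension $d-1$, then $\rho_e(\theta)$ is strongly $1$-stable. In particular, $h_e(N)=\rho_e(\id_N)$ is strongly $1$-stable if $\dim N\le d-1$.
\end{Corollary}

For $i=0$, the next lemma is the theorem of \cite{HMM} for torsion-free modules.

\begin{Lemma}\label{normal}
If $N$ is a torsion-free $S$-module, then $h_{i,e}(N)-\alpha q^d$ is strongly $1$-stable for some real number $\alpha$.
\end{Lemma}
\begin{proof}
We may treat each factor of $S$ separately, and replace $R$ and $P$ by this factor and the base change of $P$. Then $R=S$ is a normal domain, and $b(\p)=1$ for all $\p$ of dimension $d-1$. Comparing ranks, we find an exact sequence
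\[
0\to N^{\oplus p^d}\to{}^1N\to Q\to0
\]
with $\dim Q\le d-1$. Set $x_e=h_{i,e}(N)$. By \eqref{les} and Corollary \ref{easy}, we have $x_{e+1}-p^dx_e\equiv\gamma q^{d-1}$ for a constant $\gamma$. Dividing by $p^{(e+1)d}$ and summing, we see that $x_e/q^d$ has a limit $\alpha$, and that $x_e\equiv\alpha q^d-\gamma q^{d-1}/(p^d-p^{d-1})$.
\end{proof}

\begin{Proposition}\label{reduction}
For every $R$-module $M$ there are an integer $a\ge0$ and a homomorphism $\theta:X\to Q$, with $X$ admissible and $\dim Q\le d-1$, which have the following property. For all $P$ and $i$, there is a real number $\alpha$ such that
\[
h_{i,e+a}(M)-\alpha p^{(e+a)d}+\rho_{i,e}(\theta)+\rho_{i+1,e}(\theta)
\]
is strongly $1$-stable.
\end{Proposition}
\begin{proof}
Choose $a$ such that $N={}^aM$ is killed by the nilradical of $R$. Let $X_1$ be $N\otimes_RS$ modulo its $S$-torsion. The map $N\to X_1$ is an isomorphism at every prime of dimension $d$. Let $N'$ be its kernel and $\ida=\Ann N'$. By the Artin-Rees lemma, $N'\cap\ida^jN=0$ for large $j$. The module $X_0=N/\ida^jN$ has dimension at most $d-1$, and we obtain an exact sequence
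\[
0\to N\to X_1\oplus X_0\xrightarrow{\theta}Q\to0
\]
with $\dim Q\le d-1$. Apply \eqref{les}, Lemma \ref{normal} to $X_1$, and Corollary \ref{easy} to $X_0$ and $Q$.
\end{proof}

\begin{Theorem}\label{constant}
Assume one of the following.
\begin{enumerate}
\item $R$ has at most three branches at every prime of dimension $d-1$.
\item $R$ is reduced and seminormal, and $M=R$.
\end{enumerate}
Then $h_{i,e}(M)=\alpha q^d+\beta q^{d-1}+O(q^{d-2})$ for real numbers $\alpha$ and $\beta$. In particular, \eqref{hmm} holds for every $\m$-primary ideal $I$.
\end{Theorem}
\begin{proof}
Case (1) follows from Proposition \ref{reduction} and Corollary \ref{easy}.

In case (2), we take $a=0$ and $X_1=S$ in the proof of Proposition \ref{reduction}. By Lemma \ref{sum}, it is enough to show that $\rho_e(\theta_\p)$ is strongly $1$-stable for each prime $\p$ of dimension $d-1$. If $\p$ is a minimal prime, then $b(\p)=0$ and Lemma \ref{three} applies.

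Otherwise $S_\p$ is the normalization of $R_\p$, we have $(X_0)_\p=0$, and $\theta_\p$ is the projection $S_\p\to S_\p/R_\p$. The conductor of a seminormal ring is a radical ideal \cite{T}, so $\p S_\p\subset R_\p$. In the proof of Proposition \ref{standard} we may thus take $a_1=0$, and $\phi'$ is the projection $G\to G/\kappa$ with $G=S_\p/\p S_\p$. The configuration $\phi$ is the projection of $\bigoplus_{\sigma\ne\sigma_0}U_\sigma={}^{a_2}(G\otimes_\kappa\Omega)$ onto its quotient by the subspace $\Delta={}^{a_2}\Omega$. The field $\Omega$ embeds in each local factor of the ring $G\otimes_\kappa\Omega$, so $\Delta$ maps injectively to each of these $U_\sigma$. Fix a basis of $\Delta$ and extend its image to a basis of each $U_\sigma$. Then $\Delta$ is spanned by vectors with coordinates $0$ and $1$. Hence $\phi$ is defined over $\F_p$, and Proposition \ref{finite} applies.
\end{proof}
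Case (1) includes the rings which are regular in codimension one, and Example \ref{lines} shows that three cannot be replaced by four. Case (2) includes all F-pure rings \cite{HR}.

\section{General case}\label{sec:general}
In this section we prove that $r_e(\phi)$ is $n$-stable for some $n$, whatever the configuration $\phi$. We keep the prime $\p$ fixed, and let $D$ be the integral closure of $R/\p$ in $\Omega$. By the {\it constant field} of a finitely generated field, we mean the algebraic closure of $\F_p$ in it, which is finite.

\begin{Lemma}\label{indep}
\mbox{}
\begin{enumerate}
\item If $b_1,\dots,b_m\in\Omega$ are linearly independent over $k$, then they are linearly independent over $\Omega^q$ for all large $q$.
\item Let $k_0$ be a finitely generated field with constant field $F$, and let $b_1,\dots,b_m\in k_0$ be linearly independent over $F$. If $z_1,\dots,z_m$ are elements of an extension field of $k_0$, not all zero, then $\sum z_j^qb_j\ne0$ for all large $q$.
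\end{enumerate}
\end{Lemma}
\begin{proof}
Let $L$ be any field, and let $b_1,\dots,b_m\in L$ be independent over $L_\infty=\bigcap_eL^{p^e}$. We claim that they are independent over $L^q$ for large $q$. By induction, we may assume that $b_1,\dots,b_{m-1}$ are independent over some $L^{q_0}$. If $b_m$ were an $L^q$-linear combination of them for all $q\ge q_0$, then the coefficients, being unique, would lie in $L_\infty$. This proves the claim.

For (1), it remains to see that $\Omega_\infty=k$. A nonzero $x\in\Omega_\infty$ has value zero at every height one prime of the normal domain $D$, so it is a unit of $D$. If $\bar x\in k$ is its residue class, then $x-\bar x$ is a non-unit lying in $\Omega_\infty$. Hence $x=\bar x$.

For (2), take $L=k_0(z_1,\dots,z_m)$. If $x\in L$ is transcendental over $\F_p$, then the algebraic closure of $\F_p(x)$ in $L$ is finite over $\F_p(x)$, and so it cannot contain all $x^{1/q}$. Thus $L_\infty$ is the constant field of $L$. Since the finite field $F$ is algebraically closed in $k_0$, the fields $k_0$ and $L_\infty$ are linearly disjoint over $F$. Hence the claim applies.
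\end{proof}

We next fix models which serve for all configurations at once. Set $C_{\sigma_0}=R/\p$, and $C_\sigma=S$ for $\sigma\ne\sigma_0$. Each $\sigma$ makes $D$ a finite $C_\sigma$-algebra. Choose a $C_\sigma$-linear surjection $\pi_\sigma$ from a finite free $C_\sigma$-module onto $D$, and set
\[
J_{e,\sigma}=\operatorname{Im}H_e(\pi_\sigma)\subset H_e(D).
\]
We let $\delta\in D$ act on $H_e(D)$ by applying $H_e$ to multiplication by $\delta$. Since $\delta\pi_\sigma$ lifts through $\pi_\sigma$, this action preserves $J_{e,\sigma}$. For a configuration $\phi$ given by matrices over $D$, the sequence
\[
\bar r_e(\phi)=\ell\Bigl(\sum_\sigma\phi_\sigma\, J_{e,\sigma}^{\oplus u_\sigma}\Bigr),
\qquad\text{where }\ \phi_\sigma\, J_{e,\sigma}^{\oplus u_\sigma}\subset H_e(D)^{\oplus v},
\]
represents $r_e(\phi)$.

\begin{Lemma}\label{uniform}
Let $w:D^{\oplus p^{d-1}}\to{}^1D$ be a $D$-linear injection.
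\begin{enumerate}
\item $H_e(w)$ maps $J_{e,\sigma}^{\oplus p^{d-1}}$ onto a submodule of $J_{e+1,\sigma}$ of colength $O(q^{d-2})$.
\item There is a constant $c$ such that, for all $e$ and all configurations $\phi$ given by matrices over $D$,
\[
\bigl|\bar r_{e+1}(\phi^{[p]})-p^{d-1}\bar r_e(\phi)\bigr|\le c(u+v)q^{d-2}.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
The $C_\sigma$-linear map $w\circ\pi_\sigma^{\oplus p^{d-1}}$ has free source, so it lifts through the surjection ${}^1\pi_\sigma$. This gives the inclusion in (1). The cokernel of $w$ has dimension at most $d-2$, so the kernel of $H_e(w)$ has length $O(q^{d-2})$. Proposition \ref{finite}, applied to the configuration with $U_\sigma=V=\Omega$, $\phi_\sigma=\id$ and all other spaces zero, gives $\ell(J_{e+1,\sigma})\equiv p^{d-1}\ell(J_{e,\sigma})$. This proves (1).

We have $w(\delta x)=\delta^pw(x)$ in the ring $D$ for $\delta\in D$. Hence $v$ copies of $H_e(w)$ map the direct sum of $p^{d-1}$ copies of $\sum\phi_\sigma J_{e,\sigma}^{\oplus u_\sigma}$ into $\sum\phi_\sigma^{[p]}J_{e+1,\sigma}^{\oplus u_\sigma}$. The kernel has length at most $v\,\ell(\operatorname{Ker}H_e(w))$. The cokernel has length at most $u$ times the largest of the colengths in (1). This proves (2).
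\end{proof}

\begin{Proposition}\label{scalars}
Let $k_0\subset k$ be a finitely generated field with constant field $\F_{p^n}$. If $\phi$ is defined over $k_0$, then $r_e(\phi)$ is $n$-stable.
\end{Proposition}
\begin{proof}
For matrices $\psi$ over $k$ of the same sizes as those of $\phi$, set $f_e(\psi)=\bar r_e(\psi)/q^{d-1}$. Iterating Lemma \ref{uniform} (2), we find a constant $c_1$ such that
\begin{equation}\label{cauchy}
\bigl|f_{e+j}(\phi)-f_e(\phi^{[1/p^j]})\bigr|\le c_1/q\qquad\text{for all }e,j\ge0.
\end{equation}
Fix $e$. We regard $H_e(D)$ as a $k$-vector space through the action of $D$. This differs from the structure coming from $R$ by an automorphism of $k$, so lengths are dimensions. Thus $\bar r_e(\psi)$ is the rank of a matrix whose entries are linear forms over $k$ in the entries of $\psi$.

Let $g(\psi)$ be a minor of this matrix. Evaluate the monomials of $g$ at $\phi$, and write the results as $\F_{p^n}$-linear combinations of elements $b_1,\dots,b_m\in k_0$ which are independent over $\F_{p^n}$. For $j$ divisible by $n$, we obtain
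\[
g(\phi^{[1/p^j]})^{p^j}=\sum_lz_l^{p^j}b_l,
\]
where the $z_l\in k$ do not depend on $j$. By Lemma \ref{indep} (2), this is either zero for all such $j$ or nonzero for all large such $j$. Hence $f_e(\phi^{[1/p^j]})$ is constant for large $j$ divisible by $n$.

By \eqref{cauchy}, the upper and lower limits of $f_{e'}(\phi)$, taken over the $e'$ congruent to $e$ modulo $n$, differ by at most $2c_1/q$. Letting $e$ grow within its residue class shows that they are equal.
\end{proof}

To pass from $k$ to $\Omega$, we need bases consisting of translates of a given finite set.

\begin{Lemma}\label{tile}
Let $K\subset L$ be a purely inseparable field extension of finite degree $t$, and let $b_1,\dots,b_m\in L$ be linearly independent over $K$. Then there are $y_1,\dots,y_t\in L^{\oplus m}$ such that the $mt$ vectors $b_jy_l$ form a $K$-basis of $L^{\oplus m}$.
\end{Lemma}
\begin{proof}
The ring $\Lambda=L\otimes_KL$ is Artinian local of length $t$ with residue field $L$. It has a left and a right $L$-vector space structure. Choose a composition series of ideals $\Lambda=\ida_0\supset\dots\supset\ida_t=0$. Each factor is one-dimensional for both structures. For $x\ne0$, let $o(x)$ be the largest $j$ with $x\in\ida_j$.

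Let $E$ be the right subspace spanned by the $b_j\otimes1$. It has dimension $m$, so $o$ takes exactly $m$ values on $E\setminus\{0\}$. For each of the other $t-m$ values, choose an element of $\Lambda$ having that value, and let $E'$ be the left subspace spanned by these elements. On $E'\setminus\{0\}$ the function $o$ takes only these $t-m$ values. Thus $E\cap E'=0$, and counting dimensions over $K$ gives $\Lambda=E\oplus E'$.

Identify the left vector space $\Lambda/E'$ with $L^{\oplus m}$. Let $\omega_1,\dots,\omega_t$ be a $K$-basis of $L$, and let $y_l$ be the image of $1\otimes\omega_l$. The bijection $E\to\Lambda/E'$ sends the $K$-basis $\{b_j\otimes\omega_l\}$ to $\{b_jy_l\}$.
\end{proof}

\begin{Proposition}\label{general}
For every configuration $\phi$ there is an integer $n\ge1$, independent of $P$ and $i$, such that $r_e(\phi)$ is $n$-stable.
\end{Proposition}
\begin{proof}
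Choose bases, and let $\lambda_1,\dots,\lambda_N\in\Omega$ be the entries of the matrices $\phi_\sigma$. The ideal of polynomial relations over $k$ among the $\lambda_\nu$ is generated by polynomials with coefficients in a finitely generated subfield $k_0\subset k$. Then $k\otimes_{k_0}k_0[\lambda_1,\dots,\lambda_N]\to\Omega$ is injective. Let $\F_{p^n}$ be the constant field of $k_0$.

Let $\epsilon>0$, and let $A_s$ be the $k_0$-span of the monomials of degree at most $s$ in the $\lambda_\nu$. For large $s$, $\dim_{k_0}A_s$ is a nonzero polynomial in $s$. So we can choose $s$ such that $m=\dim A_s$ and $m'=\dim A_{s-1}$ satisfy $m-m'\le\epsilon m$. Take a basis $b_1,\dots,b_m$ of $A_s$ whose first $m'$ members span $A_{s-1}$. The $b_j$ are independent over $k$. By Lemma \ref{indep} (1), they are independent over $\Omega^{p^a}$ for some $a$. Set $t=p^{a(d-1)}$. Lemma \ref{tile} gives an $\Omega$-basis $\{b_jy_l\}$ of ${}^a(\Omega^{\oplus m})$, with $1\le j\le m$ and $1\le l\le t$.

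The sources and the target of ${}^a(\phi^{\oplus m})$ are direct sums of copies of ${}^a(\Omega^{\oplus m})$. We use this basis in every copy. If $j\le m'$, then $\lambda_\nu b_j$ is a $k_0$-linear combination of $b_1,\dots,b_m$. Hence the columns of ${}^a(\phi^{\oplus m})$ indexed by $b_jy_l$ with $j\le m'$ have entries in $k_0^{1/p^a}$. Let $\psi$ be the configuration obtained by replacing the remaining columns, of which there are at most $\epsilon mtu$, by zero. The field $k_0^{1/p^a}$ is finitely generated with constant field $\F_{p^n}$, so $r_e(\psi)$ is $n$-stable by Proposition \ref{scalars}.

The difference of ${}^a(\phi^{\oplus m})$ and $\psi$ factors through the identity map of an $\Omega$-vector space of dimension at most $\epsilon mtu$. By Lemma \ref{growth}, we have $\rho_e(\id_\Omega)\le c_2q^{d-1}$ for a constant $c_2$ independent of $\epsilon$. The subadditivity of $\rho_e$ and \eqref{shift} give
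\[
|m\,r_{e+a}(\phi)-r_e(\psi)|\lesssim c_2\epsilon mtu\,q^{d-1}.
\]
Divide by $mtq^{d-1}=mp^{(e+a)(d-1)}$ and let $e\to\infty$. It follows that, on each residue class modulo $n$, the upper and lower limits of $r_e(\phi)/q^{d-1}$ differ by at most $2c_2u\epsilon$. Since $\epsilon$ is arbitrary, they are equal.
\end{proof}

We can now answer Question \ref{question}.

\begin{Theorem}\label{main}
Let $(R,\m)$ be any Noetherian local ring of characteristic $p$ and dimension $d\ge1$, and let $M$ be a finitely generated $R$-module. There is an integer $n\ge1$ with the following property. For every $\m$-primary ideal $I$, there are a real number $\alpha$ and a real function $\beta$ with $\beta(e+n)=\beta(e)$ such that
\[
\ell(M/I^{[q]}M)=\alpha q^d+\beta(e)q^{d-1}+o(q^{d-1}).
\]
If $R$ is complete with algebraically closed residue field, then $h_{i,e}(M)$ has an expansion of the same form for all $P$ and $i$. In particular, so does $\ell(\Tor_i^R({}^eM,R/I))$.
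\end{Theorem}
\begin{proof}
We may assume that $R$ is complete with algebraically closed residue field, and it suffices to treat $h_{i,e}(M)$. Let $\theta:X\to Q$ be as in Proposition \ref{reduction}. For each of the finitely many primes $\p$ of dimension $d-1$ in $\Supp Q$, Proposition \ref{standard} gives a configuration, and Proposition \ref{general} gives a period for it. Let $n$ be a common multiple of these periods. It does not depend on $P$ or $i$. By Lemma \ref{sum}, the sequences $\rho_{i,e}(\theta)$ and $\rho_{i+1,e}(\theta)$ are $n$-stable. The theorem now follows from Proposition \ref{reduction}.
\end{proof}

\section{Two-dimensional case}
The approximation in Proposition \ref{general} gives no rate of convergence. When $d=2$, the ring $D$ is a discrete valuation ring, and we can obtain one by computing lengths as orders of determinants.

\begin{Theorem}\label{two}
Let $(R,\m)$ be any two-dimensional Noetherian local ring of characteristic $p$, and let $I$, $M$, $\alpha$ and $\beta$ be as in Theorem \ref{main}. Then
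\[
\ell(M/I^{[q]}M)=\alpha q^2+\beta(e)q+O(1).
\]
\end{Theorem}
\begin{proof}
As in the proof of Theorem \ref{main}, it is enough to show that, for every configuration $\phi$, the sequence $r_e(\phi)$ is strongly $n$-stable for some $n$. After multiplying $\phi$ by a nonzero element, we may assume that it is given by matrices over $D=k[[t]]$.

Identify ${}^eD$ with $D_e=k[[t^{1/q}]]$, so that multiplication by $\delta\in D$ becomes multiplication by $\delta^{1/q}$. Let $\nu$ be the valuation on the non-Noetherian ring $D_\infty=\bigcup D_e$ with $\nu(t)=1$. Since $D_e$ is free over $D$, we have $H_e(D)=T\otimes_DD_e$, where $T=H_i(D\otimes_RP)$. We may assume that $T\ne0$ and $v\neq0$. Write $T=D^{\oplus m}/K$, and let $L_{e,\sigma}\subset D_e^{\oplus m}$ be the preimage of $J_{e,\sigma}$.

Apply Lemma \ref{uniform} (1) to the isomorphism $w$ given by the basis $1,t^{1/p},\dots,t^{(p-1)/p}$. It shows that $D_{e+1}L_{e,\sigma}$ is contained in $L_{e+1,\sigma}$, with colength bounded by an integer $c$ independent of $e$ and $\sigma$. Hence $t^{c/pq}L_{e+1,\sigma}\subset D_{e+1}L_{e,\sigma}$, and so
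\begin{equation}\label{chain}
L_{j,\sigma}\subset L_{e,\sigma},\qquad t^{c/p^j}L_{e,\sigma}\subset D_\infty L_{j,\sigma}\qquad(j\le e).
\end{equation}

Let $F=\F_{p^n}$ be the constant field of the field generated by the entries of $\phi$, and let $A\subset D$ be the $F$-algebra generated by these entries. We fix a residue class modulo $n$, and let $e$ range over it. The embedding $F\to k$, $x\mapsto x^{1/q}$, is then independent of $e$, and we use it to form $D_\infty\otimes_FA$. There is a ring homomorphism
\[
s_e:D_\infty\otimes_FA\to D_\infty,\qquad x\otimes b\mapsto xb^{1/q}.
\]
For each $j\ge0$, consider the vectors in $(D_j\otimes_FA)^{\oplus mv}$ which belong to $K^{\oplus v}\otimes1$ or to one of the sets $(1\otimes\phi_\sigma)(L_{j,\sigma}^{\oplus u_\sigma}\otimes1)$. Let $\Gamma_j$ be the $D_j$-module spanned by the determinants of all $mv$-tuples of these vectors. It is nonzero because $K$ has rank $m$. The colength of a submodule of a free module over a discrete valuation ring is the least order of a maximal minor of its generators. Therefore
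\begin{equation}\label{det}
\bar r_e(\phi)=v\,\ell(T)\,q-q\min\{\nu(s_e(g))\mid g\in\Gamma_e\}.
\end{equation}
By \eqref{chain}, the $\Gamma_j$ increase, and their union $\Gamma$ is a $D_\infty$-module with
\[
t^{c_1/p^j}\Gamma\subset D_\infty\Gamma_j,\qquad\text{where }c_1=cmv.
\]
Moreover $\Gamma\subset D_\infty\otimes_FA'$, where $A'\subset A$ is the $F$-span of the monomials of degree at most $mv$ in the entries of $\phi$.

Let $b_1,\dots,b_N$ be an $F$-basis of $A'$. For a nonzero $g=\sum g_l\otimes b_l$, set $\nu(g)=\min_l\nu(g_l)$, and let $\initial(g)\in k\otimes_FA'$ be the coefficient of $t^{\nu(g)}$ in $g$. Let $\gamma$ be the infimum of $\nu$ on $\Gamma\setminus\{0\}$. Clearly the minimum in \eqref{det} is at least $\gamma$. It remains to show that it is at most $\gamma+O(1/q)$.

For $\epsilon>0$, the elements $\initial(g)$ with $g\in\Gamma$ and $\nu(g)<\gamma+\epsilon$ form, together with $0$, a nonzero $k$-subspace of $k\otimes_FA'$. Indeed, given two such $g$, we can multiply one of them by a power of $t$ to make their values equal. These subspaces decrease with $\epsilon$, so some nonzero $z=\sum z_l\otimes b_l$ lies in all of them. By Lemma \ref{indep} (2), the element $s_e(z)^q=\sum z_l^qb_l$ is nonzero for large $e$. It lies in the finite-dimensional $k$-subspace of $D$ spanned by the $b_l$, on whose nonzero elements $\nu$ is bounded. Thus $\nu(s_e(z))\le c_2/q$ for a constant $c_2$ and all large $e$.

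Fix $a$ with $p^a>c_2$. For large $e$, set $j=e-a$, and choose $g\in\Gamma$ with $\initial(g)=z$ and $\nu(g)<\gamma+p^{-j}$. We have
\[
t^{c_1/p^j}g\in D_\infty\Gamma_j=\bigoplus_\tau t^\tau\Gamma_j,
\]
where $\tau$ runs over $\Z[1/p]\cap[0,p^{-j})$. Different summands involve disjoint sets of exponents of $t$. The component containing the initial term therefore gives an element $g'\in\Gamma_j$ with $\initial(g')=z$ and $\nu(g')<\gamma+(c_1+1)p^{-j}$. We can write
\[
g'=t^{\nu(g')}\bigl(z+t^{1/p^j}g''\bigr)\qquad\text{with }g''\in D_j\otimes_FA'.
\]
Since $\nu(s_e(z))\le c_2/q<p^{-j}$, we conclude that
\[
\nu(s_e(g'))=\nu(g')+\nu(s_e(z))\le\gamma+\bigl((c_1+1)p^a+c_2\bigr)/q.
\]
As $g'\in\Gamma_e$, equation \eqref{det} gives $\bar r_e(\phi)=(v\,\ell(T)-\gamma)q+O(1)$ on the chosen residue class.
\end{proof}

This proof uses that the modules $H_e(D)$ have a bounded number of generators over a valuation ring, and we have no substitute for this in higher dimension. We leave the following open.

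\begin{Question}\upshape
For $d\ge3$, can the error term $o(q^{d-1})$ in Theorem \ref{main} always be replaced by $O(q^{d-2})$?
\end{Question}

\end{document}
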